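\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Quasiatoms in the exact ground state of one-electron molecules
in the Born-Oppenheimer approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quasiatom is a nondegenerate local maximum of the electron density
away from the nuclei. It has been claimed that the ground state of
$H_2^+$ contains one at short distances. We show that two nuclei never
produce a quasiatom, whatever their charges and separation, and that
three protons can produce one. The main result is that $N\ge138$
nuclei with positive integer charges can produce at least
$\lfloor (N-135)^2/8\rfloor$ quasiatoms in the exact ground state of a
single electron. Hence no bound linear in the number of nuclei holds
for the number of maxima of the density. The proof shows that every
biharmonic polynomial occurs as a magnified local profile of the
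logarithm of a ground state. A cylinder of degenerate maxima is then
split in two independent directions. All results are analytical.
\end{abstract}
\maketitle

The maxima of the ground state electron density determine how a
molecule is divided into atoms \cite{Bader}. Most of them lie at
nuclei. Calculations have also found maxima elsewhere, for example in
lithium clusters \cite{Gatti}, in homonuclear diatomic molecules
\cite{Pendas} and in $H_3^+$ \cite{Sadjadi}. These are called
non-nuclear attractors or quasiatoms. It is natural to ask whether one
electron is enough to form them, and how many it can form. The
published statements on the first question disagree.

On one side, Mitin \cite{Mitin} argued from the united atom limit that
the ground state of $H_2^+$ has a single central maximum at very small
$R$, and a quasiatom between the nuclei at somewhat larger $R$.

On the other side, the separated solution of Burrau \cite{Burrau} has
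its maxima at the two nuclei. The rigorous results of Kato \cite{Kato}
and of Hoffmann-Ostenhof and Morgan \cite{Hoffmann} also restrict the
shape of the exact solution.

To settle the matter, and to count quasiatoms in general, consider one
electron and $N$ fixed nuclei with charges $Z_j>0$ at distinct points
$R_j$. In atomic units, and without the constant nuclear repulsion,
\begin{equation}
H=-\tfrac12\Delta-U,\qquad U(x)=\sum_{j=1}^N\frac{Z_j}{|x-R_j|}.
\end{equation}
The ground state energy $E=-\kappa^2/2$ is simple and isolated. The
normalized ground state $\Psi$ is positive and continuous, tends to
zero at infinity, and is analytic away from the nuclei. The function
$w=-\ln\Psi$ satisfies
\begin{equation}
\label{riccati}
\Delta w=|\nabla w|^2+2U-\kappa^2 .
\end{equation}
By a {\it quasiatom} we mean a point, distinct from the nuclei, at
which the density $\Psi^2$ has zero gradient and a negative definite
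Hessian. Equivalently, it is a nondegenerate local minimum of $w$. We
prove four statements.

a) For two nuclei, with any charges and any $R>0$, $\Psi$ has no local
maximum away from the nuclei. For $H_2^+$ it has exactly two local
maxima, one at each nucleus.

b) Let $c_1,c_2,c_3$ be the vertices of a triangle with all angles
below $120^\circ$, and place protons at $\varepsilon c_i$. For all
small $\varepsilon>0$, $\Psi$ has exactly one local maximum, and this
maximum is a quasiatom.

c) Let $P$ be a real polynomial of degree at most $d$, where $d\ge2$,
with $\Delta^2P=0$. For $k\ge0$ distinct points $a_j$ and numbers
$q_j>0$ put
\begin{equation}
\label{model}
B(x)=P(x)+\sum_{j=1}^k q_j|x-a_j| .
\end{equation}
There is a sequence of molecules with at most $k+2d^2+6$ nuclei, and
there are numbers $s_i>0$, $t_i>0$ and $e_i$, such that
$t_iw_i(s_ix)-e_i\to B(x)$ in $C^2$ on every compact set that avoids
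the points $a_j$. The rescaled nuclei eventually avoid each such set.

d) For every $N\ge138$ there is a molecule with at most $N$ nuclei,
all of positive integer charge, whose ground state has at least
\begin{equation}
\label{main}
\left\lfloor (N-135)^2/8\right\rfloor
\end{equation}
quasiatoms.

Statement d) is the main result, and c) is the tool for it. The number
(\ref{main}) exceeds $N$ for all $N\ge173$. Statements a) and b) show
that three is the least number of nuclei that permits a quasiatom.

First we recall, by a standard reflection argument, that $\Psi$ has no
critical point outside the convex hull of the nuclei. Through a point
$x_0$ outside the hull draw a plane with all nuclei strictly on one
side. Let $\Sigma$ be the open half-space on the other side, and let
$\bar x$ be the mirror image of $x$. The function
$u(x)=\Psi(\bar x)-\Psi(x)$ vanishes on the plane, and in $\Sigma$
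$$
(H-E)u=[U(\bar x)-U(x)]\Psi(\bar x)>0 .
$$
Let $u_-=\max(-u,0)$ in $\Sigma$ and $u_-=0$ elsewhere. Testing with
$u_-$ gives $\langle u_-,(H-E)u_-\rangle\le0$. Thus $u_-$ is a
multiple of $\Psi$, and so it is zero. Hence $u\ge0$ and
$u\not\equiv0$ in $\Sigma$. By Hopf's lemma \cite{GT} the normal
derivative of $u$ at $x_0$ is nonzero, and so is that of $\Psi$.

Now we prove a) in the elliptic coordinates $\xi=(r_1+r_2)/R$ and
$\eta=(r_1-r_2)/R$. The ground state separates as
$\Psi=X(\xi)Y(\eta)$ \cite{Burrau}. Here $Y$ is positive and regular
on $[-1,1]$ and satisfies
\begin{align}
[(1-\eta^2)Y']'&=K(\eta)Y,\label{angular}\\
K(\eta)&=\Lambda-\tfrac14\kappa^2R^2\eta^2-R(Z_2-Z_1)\eta ,\nonumber
\end{align}
with a separation constant $\Lambda$. By the preceding paragraph only
the bond $\xi=1$ needs to be examined.

Suppose that $Y'(\eta_0)=0$ with $|\eta_0|<1$, and that
$K(\eta_0)\le0$. Since $K$ is strictly concave, it is negative
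throughout one of the intervals $(-1,\eta_0)$ and $(\eta_0,1)$. There
$(1-\eta^2)Y'$ is strictly decreasing, yet it vanishes at both ends.
This is impossible. Therefore $K(\eta_0)>0$ and $Y''(\eta_0)>0$, so
every critical point inside the bond is a strict minimum along the
bond. The global maximum of $\Psi$ must then be at a nucleus. For
$H_2^+$ it is at both nuclei by symmetry. This proves a).

It follows that the central maxima of $H_2^+$ reported in
Ref.~\cite{Mitin} do not belong to the exact solution. The functions
$\exp(\pm\sqrt A|\eta|)$ used there have a kink at $\eta=0$, where
$\Psi$ is analytic, and the supporting densities were obtained in a
finite Gaussian basis.

To find true quasiatoms we examine $w$ inside a small cluster of
nuclei. Fix distinct points $c_i$ and numbers $p_i>0$, and put
$$
F(y)=\sum_ip_i|y-c_i| .
$$
We need two families of molecules. Family I consists of charges $p_i$
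at the points $\varepsilon c_i$. Family II consists of charges
$\varepsilon p_i$ at $\varepsilon c_i$, together with four protons at
the vertices of a regular tetrahedron with center $0$ and
circumradius $8$.

Let $U_0$, $w_0$ and $\kappa_0$ refer to the four protons alone. They
bind more strongly than one proton, so $\kappa_0>1$, while
$2U_0(0)=1$. By tetrahedral symmetry $\nabla w_0(0)=0$ and the Hessian
of $w_0$ at $0$ is a multiple of the identity. Equation
(\ref{riccati}) then gives
\begin{equation}
\label{cage}
w_0(x)=w_0(0)-\sigma|x|^2+O(|x|^3),\quad
\sigma=\frac{\kappa_0^2-1}{6}>0 .
\end{equation}
We claim that in families I and II, respectively,
\begin{align}
\frac{w_\varepsilon(\varepsilon y)-w_\varepsilon(0)}{\varepsilon}
&=F(y)-F(0)+G_\varepsilon(y),\label{limI}\\
\frac{w_\varepsilon(\varepsilon y)-w_\varepsilon(0)}{\varepsilon^2}
&=F(y)-F(0)-\sigma|y|^2+G_\varepsilon(y).\label{limII}
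\end{align}
In both cases $G_\varepsilon\to0$ as $\varepsilon\to0$, in $C^1$ on
all compact sets and in $C^2$ on compact sets that avoid the $c_i$.

To prove this, put $p=\sum_ip_i$ and
$$
W_\varepsilon=\sum_i\frac{p_i}{|x-\varepsilon c_i|},\qquad
F_\varepsilon=\sum_ip_i|x-\varepsilon c_i| ,
$$
so that $\Delta F_\varepsilon=2W_\varepsilon$ and
$|\nabla F_\varepsilon|\le p$. By scaling,
$\|W_\varepsilon-p/|x|\|_{L^2}=O(\varepsilon^{1/2})$. Since
$H^2\subset L^\infty$, the operators $W_\varepsilon:H^2\to L^2$
converge in norm to $p/|x|$.

Perturbation theory for a simple isolated eigenvalue \cite{Katobook}
therefore applies. In family I, $\kappa_\varepsilon\to p$ and
$\Psi_\varepsilon$ tends in $H^2$ to a multiple of $e^{-p|x|}$. In
family II, $(\kappa_\varepsilon^2-\kappa_0^2)/\varepsilon$ is bounded
and $(\Psi_\varepsilon-\Psi_0)/\varepsilon\to\Psi_1$ in $H^2$. Here
$\Psi_1$ is the first order correction caused by the potential
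$-p/|x|$, so it has tetrahedral symmetry. Both limits are also
uniform.

Set $t=1$ and $U_0=0$ in family I, and $t=\varepsilon$ in family II.
We remove the cusps by the factor used in Ref.~\cite{HHS}. The function
$\phi=\Psi_\varepsilon e^{tF_\varepsilon}$ solves
$$
\Delta\phi-2t\nabla F_\varepsilon\cdot\nabla\phi
+(t^2|\nabla F_\varepsilon|^2+2U_0-\kappa_\varepsilon^2)\phi=0 .
$$
In the unit ball the coefficients are uniformly bounded, and $\phi$ is
uniformly bounded above and away from zero. Interior $W^{2,6}$
estimates \cite{GT} show that $u_\varepsilon=w_\varepsilon-tF_\varepsilon$
is uniformly bounded in $C^{1,1/2}$ near $0$. In particular
$\nabla w_\varepsilon$ is uniformly bounded there.

In family I put $g_\varepsilon=u_\varepsilon$. It tends uniformly near
$0$ to a constant, and
$\Delta g_\varepsilon=|\nabla w_\varepsilon|^2-\kappa_\varepsilon^2$.
In family II put $g_\varepsilon=(u_\varepsilon-w_0)/\varepsilon$. It
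tends uniformly near $0$ to $-\Psi_1/\Psi_0-p|x|$, and by
(\ref{riccati})
$$
\Delta g_\varepsilon=(\nabla w_\varepsilon+\nabla w_0)\cdot
(\nabla g_\varepsilon+\nabla F_\varepsilon)
-\frac{\kappa_\varepsilon^2-\kappa_0^2}{\varepsilon}.
$$
The same interior estimates bound $g_\varepsilon$ in $C^{1,1/2}$ near
$0$, so in both families it converges in $C^1$ there. The limit has
tetrahedral symmetry, and hence zero gradient at $0$.

It follows that
$\tilde G_\varepsilon(y)=[g_\varepsilon(\varepsilon y)-g_\varepsilon(0)]/\varepsilon$
tends to zero in $C^1$ on compact sets. Moreover
$\Delta\tilde G_\varepsilon=\varepsilon(\Delta g_\varepsilon)(\varepsilon y)$.
Since $(\nabla F_\varepsilon)(\varepsilon y)=\nabla F(y)$, this is
$O(\varepsilon)$ in $C^{1/2}$ on compact sets that avoid the $c_i$.
The Schauder estimates \cite{GT} give $\tilde G_\varepsilon\to0$ in
$C^2$ on such sets. In family I, $G_\varepsilon=\tilde G_\varepsilon$.
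In family II the two differ by the rescaled remainder in (\ref{cage}),
which is $O(\varepsilon)$ in $C^2$ on compact sets. This proves
(\ref{limI}) and (\ref{limII}).

Statement b) follows from (\ref{limI}) with $p_1=p_2=p_3=1$. The only
critical point of the convex function $F$ is the Fermat point, which
lies inside the triangle. The Hessian there is
$\sum_i(I-n_in_i^{T})/|y-c_i|$, where $n_i$ is the unit vector from
$c_i$ to $y$. It is positive definite because the $n_i$ are not all
parallel. Near a vertex with angle $\alpha$ we have
$|\nabla F|\ge2\cos(\alpha/2)-1-o(1)>0$. The derivative of $F$ at that
vertex along the inner bisector is $1-2\cos(\alpha/2)<0$.

These properties survive the addition of $G_\varepsilon$ for small
$\varepsilon$. Thus $w_\varepsilon$ has exactly one critical point in
the closed triangle, that point is a nondegenerate minimum, and no
vertex is a local minimum. There are no critical points outside the
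triangle. This proves b).

For c) and d) we use a simple fact about moments. Let $\nu$ be a finite
positive measure with compact support. Let $f=(f_1,\dots,f_M)$ be
continuous real functions that are linearly independent in $L^2(\nu)$.
The substitution
\begin{equation}
\label{moment}
\nu\ \longmapsto\ (1+\zeta\cdot f)\,\nu
\end{equation}
changes $\int f\,d\nu$ by the Gram matrix of $f$ applied to $\zeta$.
Every sufficiently small change of $\int f\,d\nu$ is therefore obtained
with a small $\zeta$, and the new measure is still positive.

Now we prove c). We may assume $P(0)=0$. Let $\mathcal B_d$ be the
space of biharmonic polynomials of degree at most $d$ that vanish at
$0$. Since $\Delta^2$ maps the polynomials of degree at most $d$ onto
those of degree at most $d-4$,
$$
\dim\mathcal B_d=\tbinom{d+3}{3}-\tbinom{d-1}{3}-1=2d^2+1 .
$$
For $c$ in the shell $S=\{1\le|c|\le2\}$, let $f(c)\in\mathcal B_d$ be
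the Taylor polynomial of degree $d$ of $|y-c|-|c|$ at $y=0$.

The polynomials $f(c)$ span $\mathcal B_d$. Indeed, a linear functional
on $\mathcal B_d$ can be written as $g\mapsto(h(\partial)g)(0)$, where
$h$ is a polynomial of degree at most $d$ with $h(0)=0$. If it
annihilates every $f(c)$, then $h(\partial)|x|=0$ on $S$, and by
analyticity for all $x\ne0$. Thus
$h(\partial)|x|=\tilde h(\partial)\delta_0$ for some polynomial
$\tilde h$. Applying $\Delta^2$ and using
\begin{equation}
\label{fund}
\Delta^2|x|=-8\pi\delta_0
\end{equation}
gives $-8\pi h(\partial)=\tilde h(\partial)\Delta^2$. The functional
therefore vanishes on $\mathcal B_d$, which proves the spanning
property.

The mean of $|y-c|$ over the sphere $|c|=r$ is $r+|y|^2/(3r)$ for
$|y|<r$. So a suitable multiple $\nu$ of Lebesgue measure on $S$ has
$\int f\,d\nu=|y|^2$. As $\delta\to0$, all coefficients of
$\delta^{d+1/2}P(y/\delta)$ tend to zero. By (\ref{moment}) there are
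positive measures $\nu_\delta$ on $S$, of uniformly bounded mass, with
$$
\int f\,d\nu_\delta=|y|^2+\delta^{d+1/2}P(y/\delta).
$$
By Carath\'eodory's theorem on convex hulls, we can replace
$\nu_\delta$ by a positive measure with at most $2d^2+2$ atoms, the
same mass and the same integral of $f$. Define
$$
F^\delta(y)=\int|y-c|\,d\nu_\delta(c)
+\delta^{d-1/2}\sum_{j=1}^kq_j|y-\delta a_j| .
$$
The Taylor remainder of the integral is $O(|y|^{d+1})$, with the
corresponding bounds on derivatives, uniformly in $\delta$. Hence
$$
\delta^{-d-1/2}\left[F^\delta(\delta x)-|\delta x|^2\right]
=\mathrm{const}+B(x)+O(\delta^{1/2}),
$$
where the error is measured in $C^2$ on compact sets. For each $\delta$
apply (\ref{limII}) with $F=\sigma F^\delta$, and choose $\varepsilon$
small enough in terms of $\delta$. The molecule has at most
$4+(2d^2+2)+k$ nuclei. In the variable $x$, those not at the points
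$a_j$ recede to infinity. This proves c).

By c), each nondegenerate local minimum of $B$ gives a quasiatom. It
remains to construct a function (\ref{model}) with $d=8$ and about
$k^2/8$ such minima. We first build a cylinder of degenerate minima,
then split it into circles, and finally split each circle into points.

Use cylindrical coordinates $(\rho,\varphi,z)$, and let
$\mathcal D=\partial_\rho^2+\rho^{-1}\partial_\rho$. The functions
$\beta_j$ and $\gamma_j$ listed in Table~\ref{tab} satisfy
\begin{gather*}
\mathcal D\beta_j+\beta_{j-1}=\gamma_j,\qquad
\mathcal D\gamma_j+\gamma_{j-1}=0,\\
\beta_j(1)=\beta_j'(1)=0\qquad(0\le j\le3),
\end{gather*}
with $\beta_{-1}=\gamma_{-1}=0$. This is checked term by term from
$\mathcal D\rho^{i}=i^2\rho^{i-2}$ and
$\mathcal D(\rho^{i}\ln\rho)=\rho^{i-2}(i^2\ln\rho+2i)$. Put
\begin{equation}
\label{bstar}
b=z^6\beta_0+30z^4\beta_1+360z^2\beta_2+720\beta_3 .
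\end{equation}
For $\rho>0$ the relations give
$\Delta b=z^6\gamma_0+30z^4\gamma_1+360z^2\gamma_2+720\gamma_3$ and
$\Delta^2b=0$. They also give
\begin{equation}
\label{valley}
b(1,z)=b_\rho(1,z)=0,\quad
b_{\rho\rho}(1,0)=720\gamma_3(1)=\tfrac{25}{32}.
\end{equation}
So near $z=0$ the cylinder $\rho=1$ consists of minima of $b$.

The only term of $b$ that produces a measure on the axis under
$\Delta^2$ is $-z^6\rho^2\ln\rho$, since all other logarithms carry at
least a factor $\rho^4$. In the plane,
$\Delta^2(\rho^2\ln\rho)=8\pi\delta_0$. Therefore, as a distribution in
space, $\Delta^2b$ equals $-8\pi$ times the positive measure $z^6dz$ on
the axis.

For a measure $\mu$ on the axis write
$$
\Phi_\mu=\int r_a\,d\mu(a),\qquad r_a=\sqrt{\rho^2+(z-a)^2}.
$$
Let $\mu_L$ be $a^6da$ restricted to $[-L,L]$. By (\ref{fund}),
$b-\Phi_{\mu_L}$ is biharmonic in the ball $|x|<L$, where it is
$O(L^8\ln L)$. By the interior derivative estimates for biharmonic
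functions, its derivatives of order $i$ are $O(L^{8-i}\ln L)$ in
$|x|<L/2$. Let $P_L$ be its Taylor polynomial of degree $8$ at $0$. It
is biharmonic and axially symmetric. As $L\to\infty$,
\begin{equation}
\label{approx}
P_L+\Phi_{\mu_L}-b\to0
\end{equation}
with all derivatives on bounded sets.

Fix an integer $D\ge1$ and put $n=2D$. For a function $g(\rho,z)$, let
$J(g)$ be the vector of the $2n+1$ numbers
$$
\partial_z^ig(1,0)\ \ (0\le i\le n),\qquad
\partial_z^i\partial_\rho g(1,0)\ \ (0\le i<n).
$$
With $\tau=1+a^2$, the components of $J(r_a)$ are
$(-\partial_a)^i\tau^{1/2}$ and $(-\partial_a)^i\tau^{-1/2}$. They have
two properties that we need.

First, each is $\tau^{1/2-n}$ times a polynomial in $a$ of degree at
most $2n$. This holds because $\partial_a^i\tau^{\pm1/2}$ is
$\tau^{\pm1/2-i}$ times a polynomial of degree at most $i$.

Second, they are linearly independent over the reals on any interval.
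Suppose that
$$
A\tau^{1/2}+\sum_{i=0}^{n-1}\partial_a^i
\left[(A_ia+A_i')\tau^{-1/2}\right]=0
$$
with real coefficients. Since $\partial_a\tau^{1/2}=a\tau^{-1/2}$, this
is the general linear relation. Take the largest $i$ with
$(A_i,A_i')\ne(0,0)$ and continue analytically toward $a=\sqrt{-1}$.
That term has a singularity of order $i+\frac12$, whose coefficient is
a nonzero multiple of $A_i\sqrt{-1}+A_i'\ne0$. No other term can
cancel it. So all $A_i$ and $A_i'$ vanish, and then $A=0$.

By (\ref{valley}) and (\ref{approx}), $J(P_L+\Phi_{\mu_L})\to0$. We
remove this error by applying (\ref{moment}), with $f(a)=J(r_a)$, to
the part of $\mu_L$ in $[-1,1]$. That part does not depend on $L$, so
the correction tends to zero. Fix a large $L$ and put $P=P_L$. We
obtain a positive, absolutely continuous measure $\mu$ on $[-L,L]$ with
$$
J(P+\Phi_\mu)=0,\qquad
\omega:=\partial_\rho^2(P+\Phi_\mu)(1,0)>0 .
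$$

Let $T_n$ be the Chebyshev polynomial of degree $n$. It has $D$
nondegenerate local minima. For small $\delta>0$, a second use of
(\ref{moment}) gives a positive, absolutely continuous measure
$\mu^\delta$ close to $\mu$ with
\begin{equation}
\label{jet}
J(P+\Phi_{\mu^\delta})=J\big(\delta^{n+1/2}T_n(z/\delta)\big).
\end{equation}
Apply Gauss quadrature to the measure $\tau^{1/2-n}\mu^\delta$. It has
$n+1$ distinct nodes $a_j\in(-L,L)$ and positive weights, and it is
exact for polynomials of degree at most $2n+1$ \cite{Szego}. Let $q_j$
be the weight at $a_j$ multiplied by $(1+a_j^2)^{n-1/2}$. By the first
property above,
$$
B_\delta=P+\sum_{j=1}^{n+1}q_jr_{a_j}
$$
has the same vector $J$ as in (\ref{jet}).

The sum of the $q_j$ is bounded uniformly in $\delta$, and hence so is
each derivative of $B_\delta$ near $(1,0)$. Each $r_a$ satisfies
$\partial_\rho^2r_a=\rho^{-1}\partial_\rho r_a-\partial_z^2r_a$. Thus
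$\partial_\rho^2B_\delta(1,0)$ is determined by $P$ and $J(B_\delta)$,
and it tends to $\omega$. Taylor's formula gives
\begin{align*}
B_\delta={}&\delta^{n+1/2}T_n(z/\delta)+z^{n+1}C_0(z)\\
&+(\rho-1)z^nC_1(z)+(\rho-1)^2C_2(\rho,z),
\end{align*}
where $C_0,C_1,C_2$ have uniformly bounded derivatives and
$C_2(1,0)\to\omega/2$. Substitute $z=\delta v$ and
$\rho=1+\delta^{n/2+1/4}u$. Then
$$
\delta^{-n-1/2}B_\delta\to T_n(v)+\tfrac12\omega u^2
$$
in $C^2$ on compact sets. Fix a small $\delta$. As a function of
$(\rho,z)$, $B_\delta$ has $D$ nondegenerate local minima near $(1,0)$.
In space these are $D$ circles, obtained from only $2D+1$ points on the
axis.

To split the circles, fix $m\ge1$. Let $Q(x)$ be the sum of the
distances from $x$ to the $m$ points with $\rho=2$, $z=0$ and
$\varphi=2\pi l/m$. For $(\rho,z)$ near $(1,0)$, the distance to the
point with $l=0$ is $C|1-se^{i\varphi}|$, where $C>0$ and $0<s<1$
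depend on $(\rho,z)$.

Write $(1-t)^{1/2}=1-\sum_{j\ge1}b_jt^j$. The $b_j$ are positive and
decreasing, and their sum is $1$. For $l\ge1$, the coefficient of
$e^{\pm il\varphi}$ in $|1-se^{i\varphi}|$ is therefore
$$
\chi_l=s^l\Big(-b_l+\sum_{j\ge1}b_{j+l}b_js^{2j}\Big)<0 .
$$
Summing over the $m$ points keeps only the multiples of $m$, so
$$
\partial_\varphi^2Q\big|_{\varphi=0}
=-2Cm^3\sum_{l\ge1}l^2\chi_{lm}>0 .
$$

Put $B=B_\delta+\lambda Q$ with a small $\lambda>0$. In the half-plane
$\varphi=0$ the $D$ nondegenerate minima persist. Since $B$ is even in
$\varphi$, they are critical points in space, and the mixed derivatives
$\partial_\varphi\partial_\rho B$ and $\partial_\varphi\partial_zB$
vanish there. Also
$\partial_\varphi^2B=\lambda\partial_\varphi^2Q>0$. They are therefore
nondegenerate minima in space. Rotations through $2\pi/m$ give $Dm$ such
minima.

The function $B$ has the form (\ref{model}) with $d=8$ and
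$k=2D+1+m$. By c), there is a molecule with at most $2D+m+135$ nuclei
and at least $Dm$ quasiatoms. Given $N\ge138$, put $M=N-135$, let $D$
be an integer nearest to $M/4$, and let $m=M-2D$. Then $D,m\ge1$ and
$$
Dm=M^2/8-2(D-M/4)^2=\lfloor M^2/8\rfloor ,
$$
because $Dm$ is an integer and the subtracted term is at most $1/2$.

Finally, $\Psi$ depends continuously on the charges in $H^2$, and by
interior regularity in $C^2$ locally away from the nuclei. So we can
make all charges rational without losing any of these quasiatoms.
Multiplying the charges by a common denominator, and dividing the
positions by the same number, only rescales $\Psi$. The charges are now
integers. This proves d).

Some comments on earlier work are in order. We claim no novelty for the
reflection argument or for a), which is an elementary consequence of
Burrau's separation and belongs with the shape theorems of
Ref.~\cite{Hoffmann}. Equation (\ref{limI}), and with it b), is a short
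consequence of the cusp structure described in Refs.~\cite{Kato,HHS}.
The new results are c) and d). We know of no earlier proof that an
exact molecular ground state can have more non-nuclear maxima than
nuclei.

The closest constructions known to us concern Maxwell's problem on the
equilibria of point charges \cite{EFO,ABK}. In particular, Arathoon,
Ball and Kvalheim \cite{ABK} place weak charges on the axis of a
triangle, cancel a Taylor term, and magnify the degenerate point that
results. We share that general idea. Their lower bound is linear in the
number of charges, and it counts saddles of an explicit harmonic
function, which has no maxima. Here the function is an eigenfunction,
and the maxima come from its biharmonic local profiles. The positive
sign in (\ref{valley}) is an instance of the failure of positivity for
the clamped biharmonic problem, known for a strip since the work of
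Duffin \cite{Duffin}.

The molecules in d) have very unequal charges, and their nuclei are
clamped at positions that are not claimed to be in equilibrium. We do
not know whether the order $N^2$ is optimal. Nor have we decided whether
three or more collinear nuclei can produce a quasiatom.

Thus the ground state of a single electron can contain quasiatoms,
although that of $H_2^+$ never does. The single non-nuclear maximum
proposed for a compressed diatomic ion appears instead in a compressed
triangle of protons. With $N$ nuclei, the number of quasiatoms can grow
at least as $N^2/8-O(N)$.

\begin{table*}
\caption{\label{tab}The radial functions in Eq.~(\ref{bstar}), with
$\ell=\ln\rho$. The last column is $\gamma_j(1)=\beta_j''(1)$.}
\begin{ruledtabular}
\begin{tabular}{cllc}
$j$ & $\beta_j$ & $\gamma_j$ & $\gamma_j(1)$\\
\hline
0 & $(-2\rho^2\ell+\rho^2-1)/2$ & $-4\ell-2$ & $-2$\\
1 & $(2\rho^4\ell-2\rho^4+3\rho^2-1)/16$
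  & $(4\rho^2\ell-2\rho^2+1)/4$ & $-1/4$\\
2 & $(-6\rho^6\ell+8\rho^6-18\rho^4+15\rho^2-5)/1152$
  & $(-6\rho^4\ell+6\rho^4-6\rho^2-1)/96$ & $-1/96$\\
3 & $(12\rho^8\ell-19\rho^8+60\rho^6-72\rho^4+34\rho^2-3)/110592$
  & $(24\rho^6\ell-32\rho^6+54\rho^4+36\rho^2-43)/13824$ & $5/4608$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\end{document}
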